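\documentclass{amsart}
\usepackage{amssymb}

\newtheoremstyle{numthm}{}{}{\itshape}{}{\bfseries}{}{ }
  {\thmnumber{#2.\hspace{1.5mm}}\thmname{#1}\thmnote{ #3}.}
\newtheoremstyle{numrmk}{}{}{}{}{\bfseries}{}{ }
  {\thmnumber{#2.\hspace{1.5mm}}\thmname{#1}\thmnote{ #3}.}
\numberwithin{equation}{subsection}

\theoremstyle{numthm}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{numrmk}
\newtheorem{const}[subsection]{Construction}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}

\newcommand{\qq}{\mathbf{Q}}
\newcommand{\zz}{\mathbf{Z}}
\newcommand{\gc}{^{\mathrm{g}}}
\newcommand{\fil}{\mathrm{fil}}
\newcommand{\ark}{\mathrm{ar}_{\scriptscriptstyle\mathrm{K}}}
\newcommand{\swk}{\mathrm{sw}_{\scriptscriptstyle\mathrm{K}}}
\newcommand{\art}{\mathrm{ar}}
\newcommand{\var}[1]{\langle #1\rangle}
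\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Cor}{cor}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Kato's conductor and generic $p$-th roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let~$A$ be a henselian discrete valuation ring of residue
characteristic~$p$. Borger proved that the non-logarithmic Kato conductor
of a Galois character over~$A$ does not change under pullback to the
generic residual perfection of~$A$. I give a short proof, the same in equal
and mixed characteristic and for every~$p$. Beyond the foundations of
Kato's theory, it uses only the Steinberg relation and the projection
formula for an extension of degree~$p$.
\end{abstract}
\maketitle

\section*{Introduction}

Consider a henselian discrete valuation ring~$A$ whose residue field~$k$
has characteristic~$p$ and need not be perfect, and write~$K$ for its
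fraction field. Kato~\cite{Kato} attaches to a character
$\chi\in H^1(K,\qq/\zz)$ a Swan conductor~$\swk(\chi)$ and, if~$\chi$ is
wild, a differential form refining it. From these one reads off a
non-logarithmic conductor~$\ark(\chi)$. Borger~\cite{Borger:moduli}
measures ramification differently, by passing to the generic residual
perfection~$A\gc$ of~$A$, where the classical theory applies. The two
approaches agree by the following theorem of his~\cite{Borger:Kato}, in
which~$K\gc$ is the fraction field of~$A\gc$.

\begin{thm*}[Borger]
Every $\chi\in H^1(K,\qq/\zz)$ has the same conductor~$\ark$ as its image
in $H^1(K\gc,\qq/\zz)$.
\end{thm*}

This paper gives a short proof, with no restriction on~$p$, on~$k$, or on
the characteristic of~$K$.

The idea is as follows. The only difficult case is
$\ark(\chi)=\swk(\chi)=n>0$. There one must show that adjoining a $p$-th
root of $x=t+\pi U$ cannot lower the Swan conductor by two or more.
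Here~$t$ lifts a member of a $p$-basis, $\pi$ is a uniformizer, and~$U$ is
a variable. If it did, the extension would kill a symbol
$\psi=\{\chi,c\}$ with $c\equiv 1 \bmod \pi^{n-1}$, and taking a norm would
give $\{\psi,-x\}=0$. But~$\psi$ does not involve~$U$, and a substitution
in~$U$ turns~$x$ into~$(1-\pi)x$. So $\{\psi,1-\pi\}=0$. For a suitable~$c$,
the Steinberg relation shows that this is false.

Borger gives two separate proofs. In equal characteristic he uses Witt
vectors and Matsuda's refinement~\cite{Matsuda} of Kato's form. In mixed
characteristic he adjoins~$\mu_p$, describes a graded piece of the Brauer
group by the theorem of Bloch and Kato~\cite{BK}, and computes its pullback
to~$A\gc$. Both proofs use the surjectivity of $G_{K\gc}\to G_K$ on inertia
and wild inertia. None of these is needed here.

Later work on such base changes rests on larger theories. Xiao~\cite{XiaoI}
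compares Borger's conductor with that of Abbes and Saito in equal
characteristic, by $p$-adic differential modules.
Saito~\cite{Saito:graded,Saito:char} shows that the Abbes--Saito filtration
is invariant under tangentially dominant extensions; to pass from there to
Kato's conductor in mixed characteristic, one needs comparison theorems such
as those of~\cite{KS,Ooe:cycle}. Kato, Leal and Saito~\cite{KLS} construct
a version of Matsuda's refinement in mixed characteristic by higher class
field theory. Most recently, Ooe~\cite{Ooe:form} has adapted Borger's
method to construct a characteristic form in every cohomological degree
for~$p>2$, again using~$\mu_p$ and the theorem of Bloch and Kato.

Two ingredients of the proof are borrowed. The strategy of adjoining
finitely many generic $p$-th roots is implicit in~\cite{Borger:moduli} and
was used for other conductors by Kedlaya~\cite{Kedlaya} and
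Xiao~\cite[3.1]{XiaoII}. The idea of forming~$\psi$ and pairing it
with~$1-\pi$ is Borger's~\cite[4.5]{Borger:Kato}. What is needed of both is
proved below. The step I have not seen elsewhere is the combination of the
norm and the substitution in~\ref{prop-root}, which makes it unnecessary to
compute the pullback of~$\psi$.

Sections~\ref{sec-grp} and~\ref{sec-kato} set up the two objects in the
theorem and state the facts quoted in its proof. Section~\ref{sec-lemma}
contains the calculation with symbols, and section~\ref{sec-proof} the
proof. The last section deduces the equality of Borger's and Kato's
conductors.

\section*{Conventions}

We keep the notation $A$, $K$, $k$, $p$ and fix a uniformizer~$\pi$ of~$A$.
Residue classes are written with a bar, and~$v$ is the normalized
valuation. In this paper, an \emph{extension} of~$A$ is an $A$-algebra~$B$
that is a henselian discrete valuation ring with uniformizer~$\pi$. Thus the
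ramification index is always one, while the residue field~$k_B$ may be any
extension of~$k$. Pullback of cohomology classes to the fraction field
of~$B$ is written~$\chi|_B$, and is often suppressed inside symbols.
Everything stated for~$A$ applies equally to its extensions.

Write $A\var{T_1,\dots,T_m}$ for the henselization of
$A[T_1,\dots,T_m]_{(\pi)}$. It is an extension of~$A$ with residue field
$k(T_1,\dots,T_m)$. To give an $A$-algebra map from it to an extension~$B$
is to give~$m$ elements of~$B$ whose residues are algebraically independent
over~$k$. In particular, $A\var{U}\var{T}=A\var{U,T}=A\var{T}\var{U}$.

\section{The generic residual perfection}
\label{sec-grp}

We begin by locating a tower of simple extensions inside~$A\gc$.

\subsection{}
\label{sbsc-grp}
We use Borger's explicit construction~\cite[\S1]{Borger:moduli}, applied to
the completion of~$A$. The ring~$A\gc$ is a complete extension of~$A$ with
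perfect residue field~$k\gc$. Let $s\colon k\gc\to A\gc$ be the
multiplicative section, and let $S\subset A$ lift a $p$-basis of~$k$. Each
$t\in S$ has an expansion
\[
t=s(\bar t\,)+s(u_{t,1})\pi+s(u_{t,2})\pi^2+\cdots
\]
in~$A\gc$. The elements~$u_{t,j}$ are algebraically independent over~$k$,
and~$k\gc$ is the perfect closure of the field they generate over~$k$. Only
the coefficients~$u_{t,1}$ will matter.

\begin{const}
\label{const-root}
\emph{Adjoining a generic $p$-th root.}
For $t\in A$ with $\bar t\notin k^p$, put
\[
A^{(t)}=A\var{U}[Y]/(f),\qquad f=Y^p+\pi^2Y-(t+\pi U).
\]
The reduction $Y^p-\bar t$ of~$f$ is irreducible over~$k(U)$. So~$A^{(t)}$
is an extension of~$A\var{U}$ of degree~$p$, with residue field
$k(\bar t^{\,1/p})(U)$. The term~$\pi^2Y$ serves only to make~$f$ separable
when~$K$ has characteristic~$p$.
\end{const}

\begin{lemma}
\label{lemma-tower}
Let $t_1,\dots,t_r\in S$ be distinct. Then the rings $A_0=A$ and
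$A_i=A_{i-1}^{(t_i)}$, for $1\leq i\leq r$, are defined, and there is a map
of $A$-algebras $A_r\to A\gc$.
\end{lemma}

\begin{proof}
By induction, the residue field of~$A_{i-1}$ is
\[
k(\bar t_1^{\,1/p},\dots,\bar t_{i-1}^{\,1/p})(U_1,\dots,U_{i-1}).
\]
Since $\bar t_i\notin k^p(\bar t_1,\dots,\bar t_{i-1})$, this field contains
no $p$-th root of~$\bar t_i$. Hence~$A_i$ is defined.

Put $y_i=s(\bar t_i^{\,1/p})$. Then $y_i^p+\pi^2y_i=t_i+\pi w_i$ for some
$w_i\in A\gc$ with $\bar w_i=-u_{t_i,1}$. Suppose we have a map
$A_{i-1}\to A\gc$ sending~$U_j$ to~$w_j$ for all $j<i$. By~\ref{sbsc-grp},
$\bar w_i$ is transcendental over the residue field of~$A_{i-1}$. So the map
extends to~$A_i$ by $U_i\mapsto w_i$ and $Y\mapsto y_i$.
\end{proof}

\section{Kato's theory}
\label{sec-kato}

Here we recall the facts from~\cite{Kato} that underlie the definition
of~$\ark$, and settle the easy cases of base change. Recent accounts of
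these facts are in~\cite[\S2]{BN} and~\cite[\S1]{Ooe:form}.

\subsection{}
For a field~$F$, put $H^q(F)=H^q(F,\qq/\zz(q-1))$. In characteristic~$p$,
the $p$-part of the coefficients is defined by logarithmic de Rham--Witt
sheaves~\cite[\S1]{Kato}. Thus $H^1(F)=H^1(F,\qq/\zz)$. Cup product with
Kummer classes gives pairings with Milnor $K$-groups, natural in~$F$:
\[
H^q(F)\otimes K^{\mathrm M}_r(F)\longrightarrow H^{q+r}(F),\qquad
\psi\otimes\{x_1,\dots,x_r\}\longmapsto\{\psi,x_1,\dots,x_r\}.
\]
In particular, we may use the Steinberg relation $\{1-x,x\}=0$ inside
symbols. If $F'/F$ is finite and separable, the usual projection formula
reads
\begin{equation}
\label{eq-proj}
\Cor_{F'/F}\{\psi|_{F'},y\}=\{\psi,N_{F'/F}(y)\}
\qquad(\psi\in H^q(F),\ y\in F'^*).
\end{equation}
If~$F$ has characteristic~$p$, there is a natural Artin--Schreier
homomorphism $\xi\colon\Omega^{q-1}_F\to H^q(F)$. Its image is killed
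by~$p$, because its source is.

\subsection{}
\label{sbsc-fil}
For $n\geq0$, a character~$\chi$ lies in $\fil_nH^1(K)$ if
\[
\{\chi|_B,1+\pi^{n+1}b\}=0
\]
for every extension~$B$ of~$A$ and every $b\in B$. It suffices to test this
for $B=A\var{T}$ and $b=T$, and the filtration is
exhaustive~\cite[2.2, 6.3]{Kato}. It is visibly preserved by pullback to
extensions. The least~$n$ with $\chi\in\fil_nH^1(K)$ is~$\swk(\chi)$. It is
zero exactly when~$\chi$ is tame~\cite[6.1]{Kato}; otherwise~$\chi$ is wild.

\subsection{}
There are lifting homomorphisms $\iota\colon H^q(k)\to H^q(K)$, natural
in~$A$, which satisfy $\iota\{\delta,\bar w\}=\{\iota\delta,w\}$ for
$w\in A^*$. The map
\[
H^{q+1}(k)\oplus H^q(k)\longrightarrow H^{q+1}(K),\qquad
(\gamma,\delta)\longmapsto\iota\gamma+\{\iota\delta,\pi\}
\]
is injective~\cite[1.4, 6.1]{Kato}. For $\delta\in H^q(k)$ and
$x=w\pi^{v(x)}\in K^*$, it follows that
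\begin{equation}
\label{eq-res}
\{\iota\delta,x\}=0\quad\Longrightarrow\quad v(x)\,\delta=0.
\end{equation}

\begin{thm}[{\cite[5.1, 5.2]{Kato}}]
\label{thm-rsw}
Let $n\geq1$ and $\chi\in\fil_nH^1(K)$. There is exactly one pair
$(\alpha,\beta)\in\Omega^1_k\oplus k$ such that, over~$A\var{T}$,
\[
\{\chi,1+\pi^nT\}=\iota\xi(T\alpha)+\{\iota\xi(T\beta),\pi\}.
\]
\end{thm}

Write $\kappa_n(\chi)=(\alpha,\beta)$. Kato's refined Swan conductor is the
form $\pi^{-n}(\alpha+\beta\dlog\pi)$. By uniqueness, $\kappa_n$ commutes
with pullback to extensions, and $\kappa_n(\chi)=0$ if and only if
$\swk(\chi)<n$.

\subsection{}
\label{sbsc-ark}
For a wild character~$\chi$, put $n=\swk(\chi)$ and
$(\alpha,\beta)=\kappa_n(\chi)$. As in~\cite{Ooe:form}, say that~$\chi$ is of
\emph{type~I} if $\beta\neq0$ and of \emph{type~II} if $\beta=0$. The
conductor in the theorem is
\[
\ark(\chi)=
\begin{cases}
0&\text{for $\chi$ unramified,}\\
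1&\text{for $\chi$ tame and ramified,}\\
n+1&\text{for $\chi$ of type I,}\\
n&\text{for $\chi$ of type II.}
\end{cases}
\]

\begin{prop}
\label{prop-easy}
Let~$B$ be an extension of~$A$, and let $\chi\in H^1(K)$. Then
$\ark(\chi|_B)=\ark(\chi)$, except possibly when~$\chi$ is of type~II and
$\swk(\chi|_B)<\swk(\chi)$.
\end{prop}

\begin{proof}
Unramified characters stay unramified, and tame ones stay tame. A tame
ramified character cuts out a field containing an element of non-integral
valuation. Since~$\pi$ is a uniformizer of~$B$, such a character stays
ramified.

Let~$\chi$ be wild, with $n$ and~$\beta$ as in~\ref{sbsc-ark}. The second
component of $\kappa_n(\chi|_B)$ is the image of~$\beta$ in~$k_B$. So
if~$\chi$ is of type~I, then~$\chi|_B$ is of type~I with Swan conductor~$n$.
If~$\chi$ is of type~II and $\swk(\chi|_B)=n$, then~$\chi|_B$ is of type~II.
\end{proof}

\section{A lemma}
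\label{sec-lemma}

Each part of the next lemma comes from the Steinberg relation. Part~(a) is
due to Kato~\cite[5.4]{Kato}; for the argument, compare~\cite[2.17]{BN}.
Part~(b) is a variant of the last step of~\cite[4.5]{Borger:Kato},
with~$c$ chosen so that no error terms arise.

\begin{lemma}
\label{lemma-steinberg}
Let $\chi\in H^1(K)$ be of type~II, and put $n=\swk(\chi)$. Then
\begin{enumerate}
\item[(a)] $p$ divides~$n$;
\item[(b)] $\{\chi,c,1-\pi\}\neq0$ over~$A\var{T}$, where
$c=1-(1-\pi)\pi^{n-1}T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work over~$A\var{T}$. Since $\beta=0$, theorem~\ref{thm-rsw} gives
$\{\chi,1+\pi^nT\}=\iota\delta$ with $\delta=\xi(T\alpha)$. This symbol is
non-zero because $\chi\notin\fil_{n-1}H^1(K)$, so~$\delta$ has order~$p$.
Thus~\eqref{eq-res} shows that
\begin{equation}
\label{eq-nonzero}
\{\chi,1+\pi^nT,x\}\neq0\quad\text{whenever } p\nmid v(x).
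\end{equation}
As $\{1+\pi^nT,-\pi^nT\}=0$ and $v(-\pi^nT)=n$, we obtain~(a).

In particular $n\geq2$, so~$c$ is a unit. From
$1-\pi c=(1-\pi)(1+\pi^nT)$ and $\{1-\pi,\pi\}=0$, we get
\[
0=\{1-\pi c,\pi c\}=\{1-\pi,c\}+\{1+\pi^nT,\pi c\}.
\]
Hence $\{\chi,c,1-\pi\}=\{\chi,1+\pi^nT,\pi c\}$. Since $v(\pi c)=1$, this is
non-zero by~\eqref{eq-nonzero}.
\end{proof}

\section{The proof}
\label{sec-proof}

We first treat a single generic $p$-th root.

\begin{prop}
\label{prop-root}
Let $t\in A$ with $\bar t\notin k^p$, and put $B=A^{(t)}$. Then
$\ark(\chi|_B)=\ark(\chi)$ for every $\chi\in H^1(K)$.
\end{prop}

\begin{proof}
Put $n=\swk(\chi)$. By~\ref{prop-easy}, we may assume that~$\chi$ is of
type~II and $\swk(\chi|_B)\leq n-1$. Then $\ark(\chi)=n$, and
by~\ref{lemma-steinberg}(a), $n-1$ is positive and prime to~$p$. If
$\swk(\chi|_B)=n-1$, then~\ref{lemma-steinberg}(a), applied over~$B$, shows
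that~$\chi|_B$ is of type~I. So $\ark(\chi|_B)=n$, as required. It remains
to derive a contradiction from $\swk(\chi|_B)\leq n-2$.

Put
\[
C=A\var{U,T},\qquad x=t+\pi U,\qquad\psi=\{\chi|_C,c\},
\]
with~$c$ as in~\ref{lemma-steinberg}. The map
$\Omega^1_k\to\Omega^1_{k(U)}$ is injective, so $\chi|_{A\var{U}}$ is still of
type~II with Swan conductor~$n$. Applying~\ref{lemma-steinberg}(b) to it
gives
\begin{equation}
\label{eq-psi}
\{\psi,1-\pi\}\neq0.
\end{equation}

The ring $D=A\var{T}^{(t)}=C[Y]/(Y^p+\pi^2Y-x)$ is an extension of both~$B$
and~$C$. Since $\swk(\chi|_B)\leq n-2$ and $c\in1+\pi^{n-1}D$, we have
$\psi|_D=0$ by~\ref{sbsc-fil}. The fraction field of~$D$ is separable of
degree~$p$ over that of~$C$, and the norm of~$-Y$ is~$-x$.
So~\eqref{eq-proj} gives
\begin{equation}
\label{eq-norm}
\{\psi,-x\}=\Cor\{\psi|_D,-Y\}=0.
\end{equation}

Let~$\sigma$ be the automorphism of~$C$ over~$A\var{T}$ with
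$\sigma(U)=(1-\pi)U-t$. Then $\sigma(x)=(1-\pi)x$. Also~$\sigma$
fixes~$\psi$, because~$\chi$ and~$c$ are defined over~$A\var{T}$.
Applying~$\sigma$ to~\eqref{eq-norm} therefore gives
\[
\{\psi,-(1-\pi)x\}=0.
\]
Subtracting~\eqref{eq-norm}, we find $\{\psi,1-\pi\}=0$, which
contradicts~\eqref{eq-psi}.
\end{proof}

The theorem follows by climbing the tower of section~\ref{sec-grp}.

\begin{proof}[Proof of the theorem]
By~\ref{prop-easy}, we may assume that~$\chi$ is of type~II. Put
$n=\swk(\chi)=\ark(\chi)$ and $\kappa_n(\chi)=(\alpha,0)$. The
forms~$d\bar t$, for $t\in S$, span~$\Omega^1_k$, so~$\alpha$ is a linear
combination of finitely many of them, say $d\bar t_1,\dots,d\bar t_r$. Take
$A\to A_r\to A\gc$ as in~\ref{lemma-tower}.

Applying~\ref{prop-root} $r$ times gives $\ark(\chi|_{A_r})=n$. On the other
hand, each~$\bar t_i$ is a $p$-th power in the residue field of~$A_r$.
So~$\alpha$ vanishes there, and $\swk(\chi|_{A_r})<n$. The two conductors
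of~$\chi|_{A_r}$ thus differ, and it is not of type~II. Now~\ref{prop-easy},
applied to the extension~$A\gc$ of~$A_r$, gives
\[
\ark(\chi|_{A\gc})=\ark(\chi|_{A_r})=n=\ark(\chi).\qedhere
\]
\end{proof}

\section{Comparison with Borger's conductor}

Let~$\rho$ be a rank-one Galois representation of~$K$ with finite image,
over a field of characteristic different from~$p$. Embedding its image
in~$\qq/\zz$ gives a character $\chi\in H^1(K)$. Borger's
conductor~$\art(\rho)$ is by definition~\cite[\S3]{Borger:moduli} the
classical Artin conductor of~$\rho|_{A\gc}$. As in~\cite{Borger:Kato}, the
theorem has the following consequence.

\begin{cor}
The conductors $\art(\rho)$ and $\ark(\chi)$ are equal.
\end{cor}

\begin{proof}
Since~$k\gc$ is perfect, $\swk(\chi|_{A\gc})$ is the classical Swan
conductor~\cite[6.8]{Kato}. Moreover $\Omega^1_{k\gc}=0$, so every wild
character over~$A\gc$ is of type~I. Hence $\ark(\chi|_{A\gc})$ is the
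classical Artin conductor~$\art(\rho)$, and by the theorem it
equals~$\ark(\chi)$.
\end{proof}

\end{document}
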